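\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\title{Many monochromatic edges across a line in ordered graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{ordered graph} is a graph whose vertices are linearly ordered. Two of its edges are
\emph{separated} if both endpoints of one precede both endpoints of the other. A matching is
\emph{non-separated} if no two of its edges are separated. We prove that if the edges of an ordered
graph are colored with $t$ colors and there is no monochromatic non-separated matching with $k$
edges, then the graph has pathwidth at most $(t+1)(k-1)$. It follows that every $t$-coloring of the
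ordered complete graph on $(t+1)(k-1)+2$ vertices contains a monochromatic non-separated matching
with $k$ edges. This number of vertices is best possible, and the result proves a conjecture of
Bar\'at, Gy\'arf\'as and T\'oth for all $t$ and $k$. We also determine, up to a term independent of
the number of vertices, how many edges a graph with such a coloring can have.
\end{abstract}

\section{Introduction}

An \emph{ordered graph} is a graph on the vertex set $\{1,\dots,n\}$, taken with its natural order.
When we write an edge as $uv$ we always have $u<v$. Let $uv$ and $u'v'$ be two edges with no common
endpoint and with $u<u'$. They are \emph{separated} if $v<u'$, \emph{crossing} if $u'<v<v'$, and
\emph{nested} if $v'<v$. A matching is \emph{non-separated} if no two of its edges are separated.
Non-crossing and non-nested matchings are defined in the same way. All colorings in this note are
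colorings of edges.

Cockayne and Lorimer \cite{CL} proved that every $t$-coloring of the complete graph on
$(t+1)(k-1)+2$ vertices contains a monochromatic matching with $k$ edges, and that one vertex fewer
does not suffice. For two colors, K\'arolyi, Pach and T\'oth \cite{KPT} showed that in a complete
geometric graph the same number of vertices, $3k-1$, forces $k$ pairwise disjoint edges of one color.
Bar\'at, Gy\'arf\'as and T\'oth \cite{BGT} studied which patterns can be imposed on the matching in
an ordered graph. They conjectured that for every $t$ the number of Cockayne and Lorimer already
forces a monochromatic non-separated matching with $k$ edges. They proved this in special cases,
among them $t=2$. More recently Bar\'at, Freschi and T\'oth \cite{BFT} solved the corresponding
Tur\'an problem for one color: the largest number of edges in an ordered graph with no non-separated
matching of size $k$ has the form $\frac32(k-1)n+\Theta(k^2)$. For general $t$, the best upper bound
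on the Ramsey number that we are aware of is $2t(k-1)+2$. It is obtained by matching the first half
of the vertices to the second half and taking the most frequent color.

We prove the conjecture, and we allow a different target size for each color.

\begin{theorem}\label{main}
Let $k_1,\dots,k_t$ be positive integers, let $k$ be the largest of them, and let
\[ n\ \ge\ k+1+\sum_{c=1}^t (k_c-1). \]
Every $t$-coloring of the ordered complete graph on $n$ vertices contains, for some $c$, a
non-separated matching with $k_c$ edges of color $c$. The bound on $n$ is best possible.
\end{theorem}

The same conjecture was made in \cite{BGT} for non-nested matchings. Our argument does not apply to
them, and we make no claim about that question.

Our point of view has a parallel in the work of Ruiz-Vargas \cite{RV} on disjoint edges in monotone
cylindrical graphs. He cuts the drawing into slabs by vertical lines and isolates subgraphs, called
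flags, all of whose edges meet one vertical line. He then uses a flag to split the remaining graph
into parts that do not interact. We also cut into slabs and let the edges over one line split the
graph. For us a flag without a large monochromatic matching has a small vertex cover, and this cover
does the splitting. The topological lemmas of \cite{RV} are not needed.

For a single color, the passage from matchings across lines to pathwidth is known. The case $t=1$ of
Theorem~\ref{width} below is due to Razgon \cite{Raz}, and Vatshelle \cite{Vat} proved a related
bound for treewidth. That passage loses a factor of two, so applying it to the union of all colors
does not improve on the bound $2t(k-1)+2$. The new step is to move the covers across a slab one color
at a time. The factor of two is then paid by only one color.

\paragraph{Algorithmic aspects}
The matching in Theorem~\ref{main} can be found by computing a maximum bipartite matching for each
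color and each of $n-1$ vertical lines. When no such matching exists, our proof constructs a path
decomposition of small width in polynomial time.

\medskip
In Section~\ref{sec:drawings} we state two theorems about arbitrary ordered graphs and deduce
Theorem~\ref{main} from the first of them. In Section~\ref{sec:flags} we study the flags of one
color. The colors are combined in Section~\ref{sec:width}, and edges are counted in
Section~\ref{sec:edges}.

\section{Ordered drawings of graphs}\label{sec:drawings}

We draw an ordered graph by placing vertex $v$ on the line $x=v$ and joining adjacent vertices by
$x$-monotone curves. For $0\le g\le n$, let $l_g$ be the vertical line $x=g+\frac12$. The lines
$l_0,\dots,l_n$ bound $n$ \emph{slabs}. Slab $g$ lies between $l_{g-1}$ and $l_g$, and its only vertex
is $g$. An edge $uv$ meets $l_g$ exactly when $u\le g<v$.

A \emph{path decomposition} of a graph is a sequence of sets of vertices, called \emph{bags}, with
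two properties: the bags containing any given vertex form a nonempty interval of the sequence, and
every edge has both endpoints in some bag. Its \emph{width} is the size of a largest bag minus one.
The \emph{pathwidth} of the graph is the least width of a path decomposition.

Fix nonnegative integers $m_1,\dots,m_t$, and put
\[ s=m_1+\dots+m_t,\qquad m=\max_c m_c . \]
We call a $t$-coloring of an ordered graph \emph{admissible} if, for each $c$, every non-separated
matching of color $c$ has at most $m_c$ edges.

\begin{theorem}\label{width}
An ordered graph with an admissible coloring has pathwidth at most $s+m$.
\end{theorem}

\begin{theorem}\label{edges}
An ordered graph on $n$ vertices with an admissible coloring has at most $(s+\frac m2)n$ edges. For
every $n$ there is such a graph with $(s+\frac m2)n-O(s^2)$ edges.
\end{theorem}

A graph of pathwidth $w$ has minimum degree at most $w$ and chromatic number at most $w+1$. So
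Theorem~\ref{width} shows that in Theorem~\ref{main} the complete graph $K_n$ can be replaced by any
ordered graph with minimum degree at least $n-1$, or with chromatic number at least $n$. For
matchings without an order condition, the statement about chromatic number is due to Bialostocki and
Gy\'arf\'as \cite{BG}. For $t=1$, Theorem~\ref{edges} recovers the leading term of the result in
\cite{BFT}.

We will use one classical result.

\begin{theorem}[K\H{o}nig \cite{Kon}]\label{konig}
In a bipartite graph, the largest size of a matching equals the smallest size of a set of vertices
that meets every edge.
\end{theorem}

\subsection*{Proof of Theorem \ref{main}}

\begin{proof}
Put $m_c=k_c-1$, so that the hypothesis reads $n\ge s+m+2$. A coloring of $K_n$ without the required
matching is admissible. By Theorem~\ref{width}, $K_n$ then has a path decomposition whose bags have
at most $s+m+1$ vertices. Any two vertices of $K_n$ share a bag, so the $n$ intervals of bags that
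correspond to the vertices meet pairwise. Pairwise intersecting intervals have a common element.
Hence one bag contains all the vertices, and $n\le s+m+1$, a contradiction.

For sharpness we use the coloring of Cockayne and Lorimer. Assume that $m_1=m$. Partition $s+m+1$
vertices into sets $A_1,\dots,A_t$ with $|A_1|=2m+1$ and $|A_c|=m_c$ for $c\ge2$. Give each edge the
largest color $c$ for which it has an endpoint in $A_c$. The edges of color $1$ lie inside $A_1$, and
the edges of a color $c\ge2$ all meet $A_c$. So no matching of color $c$ has more than $m_c$ edges.
\end{proof}

\subsection{Notation and Definitions}

Let $H$ be an ordered graph. The \emph{flag} of $H$ at $l_g$, denoted $F_g(H)$, is the set of edges
of $H$ that meet $l_g$. Unlike the flags in \cite{RV}, it is a bipartite graph, with sides
$\{1,\dots,g\}$ and $\{g+1,\dots,n\}$. The flags $F_0(H)$ and $F_n(H)$ are empty. A \emph{cover} of a
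flag is a set of vertices that meets all of its edges. A cover is \emph{minimum} if no cover of that
flag has fewer vertices.

\section{Flags}\label{sec:flags}

In this section $H$ is a fixed ordered graph, which will later be a color class. We write $F_g$ for
$F_g(H)$. We need minimum covers of $F_0,\dots,F_n$ that change in a controlled way as the line moves
to the right. Behind the line, vertices may only leave the cover. Ahead of the line, they may only
enter it.

\begin{theorem}\label{covers}
There are minimum covers $C_0,\dots,C_n$ of $F_0,\dots,F_n$ such that the following hold for all
vertices $v$ and all indices $g,h$.
\begin{enumerate}
\item[(a)] If $v\le h\le g$ and $v\in C_g$, then $v\in C_h$.
\item[(b)] If $g\le h<v$ and $v\in C_g$, then $v\in C_h$.
\end{enumerate}
\end{theorem}

Covers of this kind underlie the one-color bound in \cite{Raz}. We include a proof, which uses the
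standard exchange between minimum covers of Dulmage and Mendelsohn \cite{DM}.

\subsection{Basic observations}

\begin{observation}\label{line}
A matching of $H$ is non-separated if and only if it is contained in some flag $F_g$.
\end{observation}

Indeed, two separated edges meet no common line $l_g$. Conversely, let $g$ be the largest left
endpoint in a nonempty non-separated matching. Every right endpoint of the matching is larger than
$g$, so all of its edges meet $l_g$. Together with Theorem~\ref{konig} this gives the following.

\begin{observation}\label{small}
If every non-separated matching of $H$ has at most $r$ edges, then a minimum cover of any flag of $H$
has at most $r$ vertices.
\end{observation}

\subsection{Properties of Flags}

We compare the flags on the two sides of slab $g$, where $1\le g\le n$. Let $L=\{1,\dots,g-1\}$ and
$R=\{g+1,\dots,n\}$. The edges between $L$ and $R$ belong to both $F_{g-1}$ and $F_g$.

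\begin{claim}\label{exchange}
Let $C$ and $C'$ be minimum covers of $F_{g-1}$ and $F_g$, respectively. Then
\[ D=\big((C\cup C')\cap L\big)\ \cup\ \big(C\cap\{g\}\big)\ \cup\ \big(C\cap C'\cap R\big) \]
is a minimum cover of $F_{g-1}$.
\end{claim}

\begin{proof}
Consider also the set
\[ D'=\big(C\cap C'\cap L\big)\ \cup\ \big(C'\cap\{g\}\big)\ \cup\ \big((C\cup C')\cap R\big). \]

Let $uv\in F_{g-1}$ and suppose that $u\notin D$. Since $u\in L$, it lies in neither $C$ nor $C'$,
and so $v\in C$. If $v=g$, then $v\in D$. Otherwise $v\in R$ and $uv\in F_g$, so $v\in C'$ and again
$v\in D$. Thus $D$ is a cover of $F_{g-1}$.

Let $uv\in F_g$ and suppose that $v\notin D'$. Since $v\in R$, it lies in neither $C$ nor $C'$, and
so $u\in C'$. If $u=g$, then $u\in D'$. Otherwise $u\in L$ and $uv\in F_{g-1}$, so $u\in C$ and again
$u\in D'$. Thus $D'$ is a cover of $F_g$.

Each vertex belongs to as many of the sets $D,D'$ as of the sets $C,C'$. Hence
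$|D|+|D'|=|C|+|C'|$. By minimality $|D|\ge|C|$ and $|D'|\ge|C'|$, so both are equalities.
\end{proof}

\subsection{Proof of Theorem \ref{covers}}

\begin{proof}
For each $g$, choose among the minimum covers of $F_g$ a cover $C_g$ with the largest number of
vertices in $\{1,\dots,g\}$.

Fix $1\le g\le n$ and apply Claim~\ref{exchange} with $C=C_{g-1}$ and $C'=C_g$. The minimum cover $D$
contains $C_{g-1}\cap L$. By the choice of $C_{g-1}$ it contains no other vertex of $L$. Therefore
\begin{equation}\label{left}
C_g\cap L\subseteq C_{g-1}.
\end{equation}
Now $D$ agrees with $C_{g-1}$ on $L\cup\{g\}$, and $|D|=|C_{g-1}|$. So the two sets have equally many
vertices in $R$, which means that
\begin{equation}\label{right}
C_{g-1}\cap R\subseteq C_g.
\end{equation}
Applying \eqref{left} repeatedly gives (a), and applying \eqref{right} repeatedly gives (b).
\end{proof}

\begin{remark}
The cover $C_g$ is a cover of least weight when the vertices $1,\dots,g$ have weight $n$ and the
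others have weight $n+1$. It can therefore be found by one minimum cut computation.
\end{remark}

\section{Proof of Theorem \ref{width}}\label{sec:width}

\begin{proof}
Let $G$ be an ordered graph with an admissible coloring. For each color $d$, apply
Theorem~\ref{covers} to the graph formed by the edges of color $d$, and call the resulting covers
$C^d_0,\dots,C^d_n$. By Observation~\ref{small} we have $|C^d_g|\le m_d$. Also
$C^d_0=C^d_n=\emptyset$.

For each slab $g$ choose a linear order $\prec_g$ on the colors. Any choice works here, and the
freedom will be used in the next section. To pass from $l_{g-1}$ to $l_g$ we replace the covers one
at a time, in this order.

\begin{definition}\label{bags}
For $1\le g\le n$ and a color $c$, let
\[ B(g,c)=\{g\}\ \cup\bigcup_{d\preceq_g c}C^d_g\ \cup\bigcup_{d\succeq_g c}C^d_{g-1}. \]
We call these sets the bags of slab $g$. We list all the bags by increasing $g$, and within slab $g$
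according to $\prec_g$.
\end{definition}

The color $c$ contributes two covers to $B(g,c)$, and every other color contributes one. Hence
\begin{equation}\label{size}
|B(g,c)|\le 1+s+m_c\le 1+s+m .
\end{equation}
The next two claims show that the list is a path decomposition of $G$.

\begin{claim}\label{interval}
The bags that contain a given vertex $v$ form a nonempty interval of the list.
\end{claim}

All the bags of slab $v$ contain $v$, and they form an interval $I$. Any other bag that contains $v$
does so because $v\in C^d_h$ for some color $d$ and some $1\le h\le n-1$. The bags in whose
definition $C^d_h$ occurs are exactly those from $B(h,d)$ to $B(h+1,d)$, inclusive.

Suppose that $h\ge v$. By Theorem~\ref{covers}(a), $v$ belongs to each of $C^d_v,\dots,C^d_h$. So it
belongs to every bag from $B(v,d)$ to $B(h+1,d)$. Suppose instead that $h<v$. By
Theorem~\ref{covers}(b), $v$ belongs to each of $C^d_h,\dots,C^d_{v-1}$. So it belongs to every bag
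from $B(h,d)$ to $B(v,d)$. In both cases the interval obtained contains the bag we started with, and
it contains the member $B(v,d)$ of $I$. The bags containing $v$ thus form a union of $I$ with
intervals that meet $I$, and this is an interval. This proves Claim~\ref{interval}.

\begin{claim}\label{edgebag}
Every edge of $G$ has both endpoints in some bag.
\end{claim}

Let $uv$ be an edge of color $d$. Let $g$ be the smallest index with $u\le g\le v$ such that $g=v$ or
$v\in C^d_g$. In either case $v\in B(g,d)$. If $g=u$, then also $u\in B(g,d)$. If $g>u$, then $uv$
meets $l_{g-1}$, and $v\notin C^d_{g-1}$ by the choice of $g$. Since $C^d_{g-1}$ is a cover, we get
$u\in C^d_{g-1}\subseteq B(g,d)$. This proves Claim~\ref{edgebag}.

By \eqref{size} the decomposition has width at most $s+m$, and the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{edges}}\label{sec:edges}

\begin{proof}
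If $m=0$ there are no edges, so assume that $m\ge1$.

We begin with the construction. Assume that $m_1=m$. Take consecutive blocks of vertices
\[ A_0,\ \{x_0\},\ A_1,\ \{x_1\},\ A_2,\ \dots,\ \{x_{p-1}\},\ A_p \]
with $|A_i|=m$. Make each set $A_i\cup\{x_i\}\cup A_{i+1}$ a complete graph of color $1$. Every line
$l_g$ passes through or immediately next to some block $A_i$, and then $A_i$ covers the flag at
$l_g$. Each step from $A_i$ to $A_{i+1}$ adds $m+1$ vertices and
$\binom{2m+1}2-\binom m2=\frac32m(m+1)$ edges. For each color $c\ge2$, add $m_c$ further vertices and
join them in color $c$ to all the vertices present so far. By Observation~\ref{line} the coloring is
admissible. Take $p$ as large as possible and fill up to $n$ vertices with isolated ones. For $n\ge s$
this gives
\[ \Big(\frac32m+(s-m)\Big)n-O(s^2)=\Big(s+\frac m2\Big)n-O(s^2) \]
edges. For $n<s$ the empty graph suffices.

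For the upper bound we use the bags of Definition~\ref{bags}. Put $X_g=\bigcup_d C^d_g$. If
$g\in X_{g-1}$, we choose $\prec_g$ so that its last color $d$ satisfies $g\in C^d_{g-1}$. Otherwise
$\prec_g$ is arbitrary.

Call a vertex \emph{new} in slab $g$ if its first bag belongs to that slab. By Theorem~\ref{covers},
a vertex that lies in a bag of slab $g$ is new there if and only if it is not in $X_{g-1}$. A vertex
that is new in slab $g$ is at least $g$.

Arrange the vertices in the order of their first bags. If $g$ is new in slab $g$, put it before the
other new vertices of that slab, and break all other ties arbitrarily. The \emph{back degree} of a
vertex is the number of its neighbors that come before it in this arrangement. The back degrees add
up to the number of edges. So it is enough to show that, in each slab, the new vertices have average
back degree at most $s+\frac m2$. By Claims~\ref{interval} and~\ref{edgebag}, the neighbors that come
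before a vertex all lie in its first bag.

Fix $g$ and write $\prec$ for $\prec_g$. Let $N_c$ be the set of vertices other than $g$ whose first
bag is $B(g,c)$. Then $N_c\subseteq C^c_g$, so $|N_c|\le m$. Put
\[ Y_c=\bigcup_{d\prec c}C^d_g\ \cup\bigcup_{d\succeq c}C^d_{g-1},\qquad\text{so that }|Y_c|\le s. \]

\begin{claim}\label{old}
$B(g,c)\subseteq\{g\}\cup Y_c\cup N_c$.
\end{claim}

It suffices to consider a vertex $u\in C^c_g$ with $u\ne g$ and $u\notin N_c$. If $u<g$, then
$u\in C^c_{g-1}$ by \eqref{left}. If $u>g$, then $u$ occurs in an earlier bag. So either $u\in C^d_g$
for some $d\prec c$, or $u\in C^d_{g-1}$ for some color $d$. In the latter case \eqref{right} shows
that $u$ lies in both $C^d_{g-1}$ and $C^d_g$. In all cases $u\in Y_c$, which proves
Claim~\ref{old}.

Consequently, if $N_c$ is nonempty, its average back degree is at most
\begin{equation}\label{average}
|Y_c\cup\{g\}|+\frac{|N_c|-1}2 .
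\end{equation}
We distinguish two cases.

\medskip
\noindent\textbf{(1). Assume that $g$ is not new in slab $g$.}
Then $g\in X_{g-1}$, and by the choice of $\prec$ we have $g\in Y_c$ for every $c$. So
\eqref{average} is at most $s+\frac{m-1}2$ for every nonempty $N_c$, as required.

\medskip
\noindent\textbf{(2). Assume that $g$ is new in slab $g$.}
The neighbors that come before $g$ lie in $X_{g-1}$, so $g$ has back degree at most $s$. If
$|N_c|\le m-1$, then \eqref{average} is at most $s+\frac m2$. Call a color $c$ \emph{full} if
$|N_c|=m$. For a full color we have $m_c=m$ and $N_c=C^c_g$. If no color is full, we are done.

Otherwise let $e$ be the last full color. By \eqref{average}, the $m+1$ vertices of $N_e\cup\{g\}$
have total back degree at most
\[ m\Big(s+1+\frac{m-1}2\Big)+s=(m+1)\Big(s+\frac m2\Big). \]

It remains to treat a full color $c\prec e$. Let
\[ Y'_c=\bigcup_{d\prec c}C^d_g\ \cup\bigcup_{d\succeq c,\ d\ne e}C^d_{g-1},
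\qquad\text{so that }|Y'_c|\le s-m. \]
We show that if $u\in C^e_{g-1}$ is adjacent to some $v\in N_c$, then $u\in Y'_c$.

The vertex $u$ is not new, so $u\ne g$ and $u\notin N_e=C^e_g$. By \eqref{right} it follows that
$u<g$. Since $v>g$, the edge $uv$ meets both $l_{g-1}$ and $l_g$. Let $d$ be its color. Neither $u$
nor $v$ lies in the cover $C^e_g=N_e$, so $d\ne e$. If $d\succeq c$, then $u\in C^d_{g-1}$, because
$v\notin X_{g-1}$. If $d\prec c$, then $u\in C^d_g$, because $v$ lies in no bag before $B(g,c)$. In
both cases $u\in Y'_c$.

By Claim~\ref{old}, the neighbors that come before a vertex of $N_c$ therefore lie in
$\{g\}\cup Y'_c\cup N_c$. The average back degree of $N_c$ is thus at most
$s-m+1+\frac{m-1}2\le s+\frac m2$. This completes the proof.
\end{proof}

\begin{remark}
Theorem~\ref{main} does not carry over unchanged to the monotone cylindrical graphs of \cite{RV}.
Take a regular polygon with $n=2tm$ vertices, draw all its sides and diagonals, and let the rays from
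a generic point close to the center play the role of vertical lines. Direct every edge
counterclockwise around this point, and color it by the index of its starting vertex modulo $t$. An
edge that crosses a given ray starts at one of the $tm$ vertices preceding the ray. So at most $m$
independent edges of one color cross that ray, although $2tm\ge(t+1)m+2$ as soon as $(t-1)m\ge2$.

In the other direction, suppose that in a $t$-colored complete monotone cylindrical graph no vertical
line is crossed by $m+1$ independent edges of one color. Fix a vertical line that avoids the
vertices. For each color, delete the endpoints of a maximal matching of that color crossing the line.
This removes at most $2tm$ vertices, and no remaining edge crosses the line. After cutting the
cylinder open along it, Theorem~\ref{main} gives $n\le(3t+1)m+1$. We do not know the exact answer on
the cylinder.
\end{remark}

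\end{document}
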